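# Both sides of the Harbourne–Schenck–Seceleanu conjecture on powers of linear forms

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For general linear forms $\ell_i$, put
$$A(r,n,t)=\mathbb C[x_1,\dots,x_r]/(\ell_1^t,\dots,\ell_n^t).$$
This algebra has the *weak Lefschetz property* (WLP) if multiplication by a general linear form has maximal rank in every degree. Our theorems concern generic ranks of matrices defined over $\mathbb Q$, so they hold over every field of characteristic zero.

**Previous results.** Harbourne, Schenck and Seceleanu [HSS] proved that WLP fails for $t\gg0$ if $r=4$ and $5\le n\le8$, or if $r\ge4$ is even and $n=r+1$. They conjectured failure for all $t\gg0$ whenever $n\ge r+1\ge5$.

After work including [MMN, NT], Boij and Lundqvist [BL1] settled the case $n=r+1$ for all $t$. Recently they showed that the conjecture is false for $(r,n)=(5,8)$ and for $(4,s^2)$ with $s\ge3$ [BL2]. To my knowledge, it was undecided for all other pairs, including every pair with $r\ge6$ and $n\ge r+2$.

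**New results.** We prove the conjecture in a range where $n-r$ grows linearly with $r$. For each $r$, we disprove it for all but finitely many $n$.

**Theorem 1.** Let $r\ge4$ and $n\ge r+1$. Then $A(r,n,t)$ fails WLP

- (a) for every $t\ge2$, if $n\le\frac{25}{24}r-3$;
- (b) for all $t\gg0$, if $n\le1.164\,r-3.03$;
- (c) for all $t\gg0$, if $n\le r+3$ and $(r,n)\ne(5,8)$.

**Theorem 2.** Let $r\ge4$ and $N=r-2$. Let $W$ be the set of $t$ for which $A(r,n,t)$ has WLP.

- (a) If $n=s^N$ for an integer $s\ge2$ with $s^{N-1}\ge2N(N-1)$, then $W$ contains all large $t$. This includes $n=2^{r-2}$ for every $r\ge10$.
- (b) If $n\ge(6N)^{2N}$, then $W$ has positive lower density. For fixed $r$, the lower density tends to $1$ as $n\to\infty$.
- (c) If $r=4$ and $n\ge9$, then $W$ has lower density at least $1/(\sqrt n-1)$.

Combined with [HSS, BL2], these give two complete classifications. **For $r=4$, the conjecture holds exactly when $n\le8$. For $n\le r+3$, it holds exactly when $(r,n)\ne(5,8)$.** For each $r\ge5$, finitely many values of $n$ remain undecided.

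The proofs use two further results. Put
$$F_{q,n}(z)=\frac{(1-z^t)^n}{(1-z)^q}.$$
Let $[F_{q,n}]$ be its truncation before the first nonpositive coefficient. This is the Hilbert series predicted by Fröberg for general forms.

**Theorem 3.** For $n\ge r\ge2$, the algebra $A(r,n,t)$ has WLP if and only if $A(r-1,n,t)$ has Hilbert series $[F_{r-1,n}]$.

The "if" direction is known [BL2, §9], as is the case $n=r+1$ [BL1]. The converse lets us prove failure without knowing the Hilbert function of $A(r,n,t)$.

Let $V_d$ be the space of polynomials of degree at most $d$ on $\mathbb C^N$. For $n$ general points $p_i$, consider the jet map
$$\rho(d,m):V_d\to\bigoplus_i\mathcal O_{p_i}/\mathfrak m_{p_i}^m .$$

**Theorem 4.** Let $N,s\ge2$, $n=s^N$ and $c=(N-1)(s-1)/2$.

- (a) If $d+1\ge sm+c$, then $\rho(d,m)$ is surjective.
- (b) If $d+1<sm+c$, $s^{N-1}\ge2N(N-1)$ and $m\ge N^2(n+2)$, then $\rho(d,m)$ is injective.

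Maximal rank for a square number of points in the plane is known [CM, Ev2]. In higher dimension, Evain [Ev1] proved the Nagata-type bound $d>sm$ for nonempty systems, with small exceptions. Theorem 4 gives the exact threshold for large $m$.

Section 6 uses the methods of the recent proof of Nagata's conjecture [O, Te, It]. We prove the form needed here in full.

## 2. A criterion for WLP

Write $H(B)$ for the Hilbert series of $B$. If $f$ has degree $e$, then
$$H(B/fB)=(1-z^e)H(B)+K,$$
where the coefficient of $z^j$ in $K$ is $\dim\ker(f:B_{j-e}\to B_j)$.

Call a sequence of forms *$d$-regular* on $B$ if multiplication by each form, modulo its predecessors, is injective into all degrees $\le d$. For forms of degrees $e_i$, the Hilbert series of the quotient minus $H(B)\prod(1-z^{e_i})$ is a sum of such series $K$, each multiplied by a polynomial with constant term $1$. Their lowest terms cannot cancel. Hence:

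**(R)** This difference is divisible by $z^{d+1}$ if and only if the sequence is $d$-regular. In that case its coefficient of $z^{d+1}$ is nonnegative.

**Lemma 5.** Let $J\subset P=\mathbb C[x_1,\dots,x_n]$ be a homogeneous ideal in generic coordinates, and put $B_i=P/(J,x_{i+1},\dots,x_n)$. If $x_r$ is $d$-regular on $B_r$, then $x_i$ is $d$-regular on $B_i$ for all $i\ge r$.

*Proof.* The conditions depend only on the Hilbert functions of the $B_i$. These do not change when $J$ is replaced by its reverse lexicographic initial ideal, which is strongly stable [Ei, 15.12, 15.20, 15.23]. So assume $J$ is strongly stable.

Suppose $u\notin J$ is a monomial in $x_1,\dots,x_i$ of degree less than $d$, with $ux_i\in J$. Write $u=vw$, where $v$ involves only $x_1,\dots,x_r$ and $w$ involves only later variables. Then $v\notin J$, while stability gives $vx_r^{\deg w+1}\in J$. Thus $x_r$ is not $d$-regular on $B_r$. ∎

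*Proof of Theorem 3.* Let $J$ be generated by the $t$-th powers of a general basis of $P_1$. Then $B_i=A(i,n,t)$ and $H(B_n)=F_{n,n}$. By $GL_r$-invariance of the construction, $x_r$ serves as a general linear form on $B_r$. Let $d$ be the top nonzero degree of $B_{r-1}$.

Multiplication by $x_r$ on $B_r$ is surjective onto degree $j\ge0$ exactly when $j>d$. So WLP holds if and only if $x_r$ is $d$-regular on $B_r$. By Lemma 5, this is equivalent to $d$-regularity of $x_n,\dots,x_r$ on $B_n$. By (R), it is equivalent to
$$H(B_{r-1})\equiv F_{r-1,n}\pmod{z^{d+1}}.$$
When this holds, (R) also shows that the coefficient of $z^{d+1}$ in $F_{r-1,n}$ is nonpositive. The congruence is therefore equivalent to $H(B_{r-1})=[F_{r-1,n}]$. ∎

The next obstruction comes from the rational normal curve through $q+2$ points of $\mathbb P^{q-1}$. Boij and Lundqvist [BL2] determined its degree. They used it to show that, for fixed $k,t\ge2$ and $q\gg0$, the series of $A(q,q+k,t)$ is not Fröberg's. We give a short direct proof.

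**Lemma 6.** Let $q\ge1$, $M=(q+2)(t-1)$ and $d=\lfloor(M+1)/3\rfloor+1$. Then
$$H(A(q,q+2,t))\not\equiv F_{q,q+2}\pmod{z^{d+1}}.$$

*Proof.* Let $B=\mathbb C[x_1,\dots,x_{q+2}]/(x_1^t,\dots,x_{q+2}^t)$. Put $e_k=\sum u_i^kx_i$ for general scalars $u_i$. Rescaling the variables brings two general linear forms to $e_0,e_1$, so $B/(e_0,e_1)=A(q,q+2,t)$. By (R), it suffices to show that $e_1$ is not $d$-regular on $B/(e_0)$.

Put $p=\lfloor M/3\rfloor$, so that $p<d$ and $p+2d>M$. Let $Q(\zeta)=\prod(1-u_i\zeta)^{t-1}$. Since $x_i^t=0$, the series
$$Q(\zeta)\Big(\sum_i\frac{x_i}{1-u_i\zeta}\Big)^d\in B[[\zeta]]$$
is a polynomial of degree at most $M-d$. Modulo $e_0$, it equals $\zeta^dQ(\zeta)(e_1+e_2\zeta+\cdots)^d$. Its coefficient of $\zeta^{d+p}$ therefore gives a relation
$$e_1^{d-p}h=0\ \text{ in }B/(e_0),\qquad \deg h=p,\qquad h\equiv\tbinom dp e_2^p\pmod{e_1}.$$
It remains to show that $e_2^p\ne0$ in $B/(e_0,e_1)$.

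Let $x_i$ act as $\partial/\partial X_i$. For a triple $T$ of distinct indices, the linear form
$$L_T=\sum_{i\in T}\frac{X_i}{\prod_{j\in T\setminus\{i\}}(u_i-u_j)}$$
satisfies $e_0L_T=e_1L_T=0$ and $e_2L_T=1$. Listing the indices cyclically, choose $p$ triples that use each index at most $t-1$ times. The product of their forms $L_T$ is annihilated by $e_0$, $e_1$ and every $x_i^t$. However, $e_2^p$ sends it to $p!\ne0$. ∎

**Corollary 7.** Let $n\ge r+1\ge3$ and $g=\lfloor((r+1)(t-1)+1)/3\rfloor$. If the coefficients of $F_{r-1,n}$ are positive through degree $g+1$, then $A(r,n,t)$ fails WLP.

*Proof.* Otherwise Theorem 3 and (R) show that $n$ general $t$-th powers in $r-1$ variables form a $(g+1)$-regular sequence. So do the first $r+1$ of them, contradicting Lemma 6. ∎

## 3. Proof of Theorem 1

**Lemma 8.** Let $n>q\ge1$ and $F=F_{q,n}=\sum f_jz^j$. If $\delta$ is the least index with $f_\delta\le0$, then $zF'(z)/F(z)\le\delta-1$ for $0<z<1$.

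*Proof.* A *run* of a polynomial is a maximal string of consecutive nonzero coefficients of one sign. If $G$ has a run on $[a,b]$, then the coefficients of $(1-z)G$ at $a$ and $b+1$ have opposite signs. So the number of runs of $G$ is at most the number of sign changes of $(1-z)G$.

The polynomial $(1-z^t)^n$ has $n$ sign changes. Dividing $q$ times by $1-z$, we see that $F$ has at most $k+1$ runs, where $k=n-q$. Since $F$ has a $k$-fold root at $1$, Descartes' rule gives at least $k$ sign changes. Thus $F$ has exactly $k+1$ runs, of alternating signs.

For $\delta-1<\mu<\delta$, the polynomial $zF'-\mu F=\sum(j-\mu)f_jz^j$ therefore has $k-1$ sign changes. It vanishes to order $k-1$ at $1$, so it has no other positive root. It is negative at $0$, hence on $(0,1)$. Divide by $F(z)>0$ and let $\mu\to\delta-1$. ∎

By Lemma 8 and Corollary 7, WLP fails whenever some $z\in(0,1)$ satisfies
$$\frac{(r-1)z}{1-z}-\frac{ntz^t}{1-z^t}>\frac{(r+1)(t-1)+1}{3}.\tag{1}$$
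Indeed, (1) gives $\delta-1>g$.

**Part (a).** Take $z=t/(t+1)$ and put $x=1/t\le1/2$. Then (1) reads
$$n<\big((1+x)^t-1\big)\frac{(2+x)r-4}{3}.$$
The binomial theorem gives $(1+x)^t-1\ge\frac53-x+\frac{x^2}3$. So the right side is at least
$$\frac{10-x-x^2+x^3}{9}\,r-\frac{20}9\ \ge\ \frac{25}{24}r-\frac{20}9.$$

**Part (b).** Take $z=e^{-4/(3t)}$, divide (1) by $t$, and let $t\to\infty$. The inequality holds for large $t$ if
$$n<(e^{4/3}-1)\frac{5r-13}{12}.$$
Since $e^{4/3}-1>2.7936$, the right side exceeds $1.164r-3.03$.

**Part (c).** Put $q=r-1$, $k=n-q\le4$ and $\tau=(q+2)/3$. Let
$$b_q(x)=\sum_i(-1)^i\tbinom qi(x-i)_+^{q-1}.$$
This is $(q-1)!$ times the density of a sum of $q$ independent uniform variables on $[0,1]$. It is symmetric about $q/2$ and log-concave, and it satisfies
$$b_q(x)=xb_{q-1}(x)+(q-x)b_{q-1}(x-1).$$

The coefficients $f_j$ of $F_{q,n}$ are positive for $j<t$. Uniformly for bounded $j/t$,
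$$(q-1)!\,t^{1-q}f_j=\Phi(j/t)+O(1/t),\qquad \Phi(x)=\sum_i(-1)^i\tbinom ki b_q(x-i).$$
Since $(g+1)/t\to\tau$, it suffices by Corollary 7 to prove $\Phi>0$ on $[1,\tau]$.

Put $R_q=b_q(\tau)/b_q(\tau-1)$. Log-concavity gives $b_q(x)\ge R_q\,b_q(x-1)$ for $x\le\tau$. If $R_q>k$, the terms of $\Phi(x)$ decrease in absolute value, strictly at the first step, so $\Phi(x)>0$.

To estimate $R_q$, we claim that
$$x^3b_q(x)\ge y^3b_q(x-1)\quad\text{if }x\in\tfrac12\mathbb Z\text{ and }0<x\le y:=q+1-x.\tag{2}$$
This is clear if $x\le1$ or $x=y$, which covers $q=2$. Otherwise $1<x\le y-1$. Put $u=b_{q-1}(x-1)$. The recurrence and induction on $q$ give
$$\begin{aligned}x^3b_q(x)-y^3b_q(x-1)&\ge u\big[x(y-1)(x^2+(y-1)^2)-y(x-1)(y^2+(x-1)^2)\big]\\&=u(y-x)\big((y-x)^2+1\big)\ge0.\end{aligned}$$

Apply (2) at $x=\lceil2\tau\rceil/2\le(q+3)/3$ and use log-concavity. For $q\ge12$ we get $R_q\ge(2q/(q+3))^3>4$. For $q=7,10,11$ we get $R_q\ge(5/3)^3>4$. The remaining values follow from the definition:

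| $q$ | 3 | 4 | 5 | 6 | 8 | 9 |
|---|---|---|---|---|---|---|
| $R_q$ | $\frac{13}4$ | $4$ | $\frac{1131}{251}$ | $\frac{14498}{2933}$ | $\frac{3870352}{692499}$ | $\frac{77404933}{13270807}$ |

Thus $R_q>k$ unless $(r,n)$ is $(4,7)$ or $(5,8)$. The first pair is covered by [HSS], and the second is excluded. ∎

## 4. Interpolation and degeneration

From now on $N=r-2\ge2$. The following observation is from [HSS].

**Lemma 9.** If $\rho(m+t-1,m)$ has maximal rank for every $m\ge1$, then $A=A(N+2,n,t)$ has WLP.

*Proof.* Let $\ell$ be general, let $\bar S=\mathbb C[x_1,\dots,x_r]/(\ell)$, and put $d=m+t-1$. By apolarity [EI], $\rho(d,m)$ is the transpose of
$$\bar S_{m-1}^{\oplus n}\to\bar S_d,\qquad(g_i)\mapsto\sum g_i\ell_i^t.$$
If this map is surjective, so is $\ell:A_{d-1}\to A_d$. If it is injective and $\ell g=\sum g_i\ell_i^t$, then $\ell$ divides every $g_i$, so $g=0$ in $A$. Into degrees $d<t$, multiplication by $\ell$ is always injective. ∎

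Let $U$ be a finite-dimensional space of holomorphic functions on a connected open subset of $\mathbb C^N$. A list of multiplicities *kills* $U$ if the corresponding jet map is injective at some, hence at general, distinct points. We identify a finite set $T\subset\mathbb Z^N$ with the span of its Laurent monomials. Write monomials as $x^ay^\beta$ with $\beta\in\mathbb Z^{N-1}$. A *row* consists of the exponents with fixed $\beta$.

The generic rank of a jet map is unchanged by coordinate changes, and it can only drop when $U$ passes to a limit. We use four standard facts.

**(D1) Initial terms.** Order monomials by a real weight, breaking ties lexicographically. Rescaling coordinates degenerates $U$ to the set $\operatorname{in}U$ of lowest exponents of its elements. For Laurent polynomials any weight is allowed. For convergent power series we use positive weights.

**(D2) Compression.** Substitute $e^{\epsilon x}$ for $x$ and let $\epsilon\to0$. The span of $k$ distinct powers of $x$ tends to the span of $1,x,\dots,x^{k-1}$. So $T$ degenerates to the set obtained by replacing each row of size $k$ by $\{0,\dots,k-1\}$. After a monomial change of coordinates, this applies in any lattice direction.

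**(D3) Collinear points.** For $k$ points of multiplicity $m$ on the $x$-axis, the jet map is bijective on
$$\{(a,\beta)\in\mathbb Z_{\ge0}^N:a<k(m-|\beta|)\}.$$
This is Hermite interpolation for the coefficient of each $y^\beta$.

**(D4) Cutting** (Dumnicki [Du]). Let $\phi$ be an affine function. If one list kills $T\cap\{\phi\ge0\}$ and another kills $T\cap\{\phi<0\}$, then together they kill $T$. Indeed, for an order refining $\phi$, the kernel $U$ of the first jet map has $\operatorname{in}U\subset T\cap\{\phi<0\}$, so (D1) applies.

## 5. Proof of Theorems 4 and 2(a)

Use the polynomial coordinates $x=x_1$ and $y_k=x_{k+1}-x_k^s$ for $1\le k<N$. Comparing top-degree terms shows that $V_d$ has the basis
$$y^\beta x_1^{e_1}\cdots x_N^{e_N},\qquad e_1,\dots,e_{N-1}<s,\qquad s|\beta|+|e|\le d.$$
Modulo $(y)$ we have $x_k=x^{s^{k-1}}$. So rescaling $y$ towards zero degenerates this basis to distinct monomials. After compression, $V_d$ has degenerated to
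$$T=\{(a,\beta)\in\mathbb Z_{\ge0}^N:a<h(d-s|\beta|)\},\qquad h(u)=\sum_{e\in\{0,\dots,s-1\}^{N-1}}(u+1-|e|)_+ .$$
We have $h(u)\ge s^{N-1}(u+1-c)$, with equality if $u+1\ge2c$.

If $d+1\ge sm+c$, row $\beta$ has at least $n(m-|\beta|)$ elements. So (D3) proves Theorem 4(a).

For (b), we may increase $d$ so that $sm+c-1\le d+1\le sm+c-\frac12$. Write $i=m-|\beta|$. Since $c+1\le sN/2$, the rows of $T$ are of three kinds.

- If $i\ge N/2$, the row has at most $ni-s^{N-1}/2\le ni-N(N-1)$ elements.
- If $i\le-N/2$, the row is empty.
- If $|i|<N/2$, the row has at most $Nn$ elements. We call these rows *exceptional*. They involve at most $N$ values of $i$.

Only the exceptional rows prevent us from applying (D3). We use $N-1$ of the points to remove their excess. For $0\le k\le N-1$, set
$$\phi_k(a,\beta)=a-(n-k)i+N(N-1-k),$$
so that $\phi_k-\phi_{k-1}=i-N$. We construct sets $T=T_0\supset T_1\supset\dots\supset T_{N-1}$ with two properties.

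1. If $n-k$ points of multiplicity $m$ kill $T_k$, then $n-k+1$ such points kill $T_{k-1}$.
2. Every element of $T_k$ with $\phi_k\ge0$ lies in an exceptional row and has $\beta_1,\dots,\beta_k<N(n+2)$.

Property 2 holds for $k=0$. Given $T_{k-1}$, let $U$ consist of the polynomials in its span having multiplicity at least $m$ at the point
$$x=y_k=1,\qquad y_j=0\quad(j\ne k).$$
Put $T_k=\operatorname{in}U$ for an order refining $\phi_k$. Property 1 follows from (D1).

To prove property 2, take $(a,\beta)\in T_k$ with $\phi_k\ge0$. The space $U$ is graded by the exponents of the $y_j$ with $j\ne k$. Hence $(a,\beta)$ is the lowest exponent of an element
$$G(x,y_k)\prod_{j\ne k}y_j^{\beta_j}\in U.$$
All exponents of this element satisfy $\phi_k\ge0$. Also, $G$ has multiplicity at least $m'=m-\sum_{j\ne k}\beta_j$ at $(1,1)$.

Suppose $G$ has $\kappa$ nonzero rows, one of which has $\lambda$ terms. Applying $\kappa-1$ operators $y_k\partial_{y_k}-b$ and $\lambda-1$ operators $x\partial_x-b$, for suitable integers $b$, leaves one nonzero monomial. Each operator lowers the multiplicity at $(1,1)$ by at most one, so
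$$m'\le\kappa+\lambda-2.\tag{3}$$

In a nonexceptional row of $G$, every term has $\phi_{k-1}<0\le\phi_k$. Such a row has at most $i-N$ terms. If there are $\kappa'\ge1$ such rows, the one with largest $y_k$-exponent has $i\le m'-\kappa'+1$. For this row $\lambda\le m'-\kappa'+1-N$, while $\kappa\le\kappa'+N$. This contradicts (3).

So all rows of $G$ are exceptional, and (3) gives $m'\le N+Nn-2$. Thus $\beta_k=m'-i<N(n+2)$. Moreover $\phi_{k-1}=\phi_k+N-i\ge0$ at $(a,\beta)$, so the bounds on $\beta_1,\dots,\beta_{k-1}$ hold by induction. This proves property 2.

An exceptional row has $|\beta|>m-N/2\ge(N-1)N(n+2)$. Property 2 therefore forces $\phi_{N-1}<0$ on $T_{N-1}$, that is,
$$a<(n-N+1)(m-|\beta|).$$
By (D3), $n-N+1$ points kill $T_{N-1}$. Property 1 now proves Theorem 4(b). ∎

For large $t$, the inequality $m+t<sm+c$ forces $m\ge N^2(n+2)$. So Theorem 4 and Lemma 9 give Theorem 2(a). ∎

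## 6. Points with two different weights

For equal weights, the conclusions of this section are known: see [O, Te, It] for the plane, and [O] for sufficiently many points in higher dimension. We need two different weights, with uniform bounds.

Put $\Delta(a_1,\dots,a_N)=\{u\in\mathbb R_{\ge0}^N:\sum u_i/a_i\le1\}$. Write $K\to K'$ if, for every real $\lambda\ge0$, each list that kills $\lambda K'\cap\mathbb Z^N$ also kills $\lambda K\cap\mathbb Z^N$.

We compress a convex body by translating each chord in a given lattice direction so that it starts on the coordinate hyperplane. A chord of lattice length $l$ contains at most $\lfloor l\rfloor+1$ lattice points. Hence (D2) gives $K\to K'$ whenever $K'$ is a compression of $K$.

**Lemma 10.** If $w\ge\max(2a,3b)$, then
$$\Delta(a,b,a_3,\dots,a_N)\to\Delta(w,ab/w,a_3,\dots,a_N).$$

*Proof.* First let $N=2$. Put $L=\max(2a,3b)$ and $\mu=ab/L=\min(a/3,b/2)$. Write $w=p\mu+\gamma$ with $p\in\mathbb Z$ and $0<\gamma\le\mu$. Set $\alpha=L-\gamma$, so that $0<\alpha\le p\mu$.

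Give $x,y$ the degrees $1/a,1/b$. The irreducible nodal cubic $C=y^2-x^2-x^3$ has degree $1/\mu$. It equals $\xi\eta$ in the local coordinates $\xi,\eta=y\mp x\sqrt{1+x}$. Write a nonzero polynomial of degree at most $\lambda$ as $C^kG$ with $C\nmid G$. Then $\deg G\le\lambda':=\lambda-k/\mu$.

Under the parametrization $x=u^2-1$, $y=u(u^2-1)$ of the cubic, $G$ becomes a nonzero polynomial in $u$ of degree at most $L\lambda'$. So the orders $o_1,o_2$ of $G$ on the $\xi$-axis and the $\eta$-axis satisfy $o_1+o_2\le L\lambda'$. It follows that $\min(o_1/\alpha,o_2/\gamma)\le\lambda'$.

Give $\xi,\eta$ the weights $1/\alpha,1/\gamma$. The lowest exponent of $C^kG$ then lies in $(k,k)+\lambda'\Delta(\alpha,\gamma)\subset\lambda Q$, where $Q$ is the convex quadrilateral with vertices
$$(0,0),\quad(\alpha,0),\quad(\mu,\mu),\quad(0,\gamma).$$
Thus $\Delta(a,b)\to Q$ by (D1). Now compress three times.

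1. Compressing in the direction $(1,1)$ gives, in new lattice coordinates $(X,Y)$, the triangle with vertices $(-\gamma,0),(\alpha,0),(0,\mu)$. Its area is $ab/2$.
2. The function $X+pY$ takes the values $-\gamma<\alpha\le p\mu$ at these vertices. Compressing along its level lines gives a triangle of the same area, with a base of length $w$ on the horizontal axis.
3. Compressing horizontally gives $\Delta(w,ab/w)$.

None of these operations depends on $\lambda$. For $N>2$, apply them simultaneously to the coefficient spaces of all monomials in $x_3,\dots,x_N$. ∎

Applying Lemma 10 to the first coordinate and each other coordinate in turn gives
$$\Delta(a,b,\dots,b)\to\Delta\big(a(b/v)^{N-1},v,\dots,v\big)\qquad\text{if }a\ge b\ge3v>0.\tag{4}$$

**Proposition 11.** Let $w_1,\dots,w_k$ be positive integers and put $\nu=(\sum w_i^N)^{1/N}$. Assume one of the following.

- All $w_i$ equal $1$, and $\nu\ge3$.
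- The list consists of $n_1$ copies of $s_1$ and $n_2$ copies of $s_2$, where $s_j\le\nu/9$ and $n_js_j^N\ge(\nu/3)^N$ for $j=1,2$.

At very general points $p_i$, with multiplicities $m_i\ge1$, the jet map on $V_d$ is

- (a) injective if $m_i>dw_i/\nu$ for all $i$;
- (b) surjective if $m_i+N-1<(d+N+1)w_i/\nu$ for all $i$.

*Proof.* (a) The space $V_d$ corresponds to $\lambda\Delta(\nu,\dots,\nu)$ with $\lambda=d/\nu$. In the first case, (4) gives $\Delta(\nu,\dots,\nu)\to\Delta(k,1,\dots,1)$, and (D3) applies.

In the second case, put $b=\nu/3$ and $a_j=n_js_j^N/b^{N-1}\ge b$. By (4),
$$\Delta(\nu,\dots,\nu)\to\Delta(a_1+a_2,b,\dots,b).$$
Cut off $\Delta(a_1,b,\dots,b)$ along its slanted facet. The remainder compresses to $\Delta(a_2,b,\dots,b)$. By (4) again,
$$\Delta(a_j,b,\dots,b)\to\Delta(n_js_j,s_j,\dots,s_j).$$
By (D3), the $\lambda$-multiple of the last simplex is killed by $n_j$ points of multiplicity greater than $\lambda s_j$. Now apply (D4).

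(b) We first prove that every irreducible curve $\Gamma\subset\mathbb P^N$ satisfies
$$\nu\deg\Gamma\ge\sum_i w_i\operatorname{mult}_{p_i}\Gamma.\tag{5}$$
We may assume $p_1\in\Gamma$. Choose affine coordinates at $p_1$ so that the $x_1$-axis lies in the tangent cone of $\Gamma$. Fix $0<\epsilon<1$ and let $m\to\infty$.

By (a), the jet map on $V_{\lceil\nu m\rceil-1}$ with multiplicities $mw_i$ is injective. Its cokernel therefore has dimension $O(m^{N-1})$. The number of monomials $x^e$ with $|e|<mw_1$ and $e_1\ge m(w_1-\epsilon)$ grows like a positive multiple of $m^N$. So some $F$ of degree less than $\nu m$ has a nonzero jet at $p_1$ in their span, and zero jets at the other points.

Let $x^e$ be a term of $F$ of lowest degree, and put $G=\partial_2^{e_2}\cdots\partial_N^{e_N}F$. The lowest form of $G$ contains $x_1^{e_1}$, so $G$ does not vanish identically on $\Gamma$. Since $e_2+\dots+e_N<\epsilon m$, the multiplicity of $G$ at each $p_i$ is at least $m(w_i-\epsilon)$. Bézout's theorem, followed by $\epsilon\to0$, gives (5).

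On the blow-up $X$ of $\mathbb P^N$ at the points, let $H$ be the hyperplane class and $E_i$ the exceptional divisors. Put $D=dH-\sum m_iE_i$. Then
$$D-K_X=(d+N+1)H-\sum(m_i+N-1)E_i.$$
This class is positive on curves in the $E_i$ and nonnegative on all other curves by (5). Its top self-intersection is positive by hypothesis, so it is nef and big. Kawamata–Viehweg vanishing gives $H^1(X,D)=0$, which is the required surjectivity. ∎

## 7. Proof of Theorem 2(b) and (c)

Put $\nu=n^{1/N}$.

**Part (c).** Here $N=2$ and $\nu\ge3$. By Proposition 11, $\rho(d,m)$ has maximal rank unless
$$\nu m\le d\le\nu(m+1)-3.$$
Each $m\ge1$ therefore excludes at most $\nu-2$ values of $t=d-m+1$, all greater than $(\nu-1)m$. By Lemma 9, the complement of $W$ has upper density at most $(\nu-2)/(\nu-1)$.

**Part (b).** In higher dimension, the interval left undecided by Proposition 11 is too long for this argument. We shorten it by first colliding the points in clusters, using Theorem 4.

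Choose an integer $s\ge4N$ with $2s(s+1)\le\nu$. The choice $s=4N$ works when $n\ge(6N)^{2N}$. We can write
$$n=n_1s^N+n_2(s+1)^N$$
with both summands at least $n/4$. Indeed, the allowed interval for $n_2$ has length $n/(2(s+1)^N)\ge s^N$, so it contains a solution of $n_2(s+1)^N\equiv n\pmod{s^N}$. Proposition 11 applies to these weights, and Theorem 4 applies to both $s$ and $s+1$.

Put $\tilde m=m+(N-1)/2$. For $w\in\{s,s+1\}$, put
$$e_w=\Big\lceil w\tilde m-\frac{N+1}2\Big\rceil,\qquad\text{so that}\qquad w\tilde m-\frac{N+1}2\le e_w\le w\tilde m-\frac N2 .$$
Let $Z$ consist of $w^N$ general $m$-fold points. By Theorem 4, $V_{e_w}\to\mathcal O_Z$ is surjective. Moreover, $V_{e_w-1}\to\mathcal O_Z$ is injective for $m\ge m_0:=N^2((s+1)^N+2)$.

Shrink $Z$ to a point $p$ by homotheties. In coordinates centered at $p$, the ideal $J$ of the flat limit is generated by the top-degree forms of the elements of $I_Z$. Hence
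$$\mathfrak m_p^{e_w+1}\subset J\ \text{ for all }m,\qquad J\subset\mathfrak m_p^{e_w}\ \text{ for }m\ge m_0.$$

Place $n_1$ such limits with $w=s$, and $n_2$ with $w=s+1$, at very general points. Their union is a flat limit of $n$ distinct $m$-fold points. Proposition 11 and semicontinuity show that $\rho(d,m)$ is

- surjective if $d\ge\nu(\tilde m+N/s)$;
- injective if $d\le\nu(\tilde m-N/s)$ and $m\ge m_0$.

For large $t$, every pair $(m+t-1,m)$ with $m<m_0$ lies in the surjective range. By Lemma 9, a large $t$ therefore belongs to $W$ unless
$$|m+t-1-\nu\tilde m|<\nu N/s\quad\text{for some }m\ge1.$$
Each $m$ excludes at most $2\nu N/s+1$ values of $t$. These lie within a distance of $(\nu-1)m$ that is bounded independently of $m$. So the complement of $W$ has upper density at most
$$\frac{2\nu N/s+1}{\nu-1}\le\frac{\nu/2+1}{\nu-1}<1.$$
If $s$ is chosen as large as possible, then $s\to\infty$ with $n$, and the left side tends to $0$. ∎
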